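\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathscr{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}

\title{PIR over Graphs Beyond the Rate $4/(3N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study private information retrieval (PIR) from $N$ non-colluding servers whose storage is described by a graph: the vertices are the servers, and each edge is a file kept by its two endpoints. The complete graph has the smallest capacity, which was known to lie between $(4/3-o(1))/N$ and approximately $1.3922/N$. We show that neither bound is asymptotically tight. Using random hyperplane arrangements, we construct schemes showing that every graph on $N$ vertices has capacity at least $80/(59N)>1.3559/N$, and that every triangle-free graph has capacity at least $\sqrt2/N$. In the other direction, we prove that the capacity of the complete graph is below $1.3765/N$ for all large $N$, with no linearity assumption. The asymptotic ratio between the upper and lower bounds drops from $1.044$ to less than $1.016$.
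\end{abstract}

\section{Introduction}

A private information retrieval (PIR) scheme lets a user download one file from a group of servers while hiding from each server which file it is. The problem was posed by Chor \emph{et al.}~\cite{CGKS}. When files are long, efficiency is measured by the rate, the number of desired bits obtained per downloaded bit, and the supremum of the rates is called the capacity. Sun and Jafar~\cite{SJ} found the capacity when every server holds every file.

Raviv, Tamo and Yaakobi~\cite{RTY} introduced a model for partial replication in which servers are the vertices of a graph $G$ and files are its edges. Related models were treated in~\cite{BU,JJ}. Sadeh, Gu and Tamo~\cite{SGT} studied the capacity $\C(G)$ for non-colluding servers. They observed that a scheme for the complete graph $K_N$ serves every graph on $N$ vertices, proved that
\[
\frac{2^{N-1}}{2^{N-1}-1}\cdot\frac1N\le \C(K_N)\le\frac{2}{N+1},
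\]
and asked for improvements on both sides.

Kong \emph{et al.}~\cite{KMMTU} raised the lower bound to $\frac{6}{5-2^{3-N}}\cdot\frac1N$. To our knowledge, the strongest previous bounds are those of Ge, Wang, Xu and Zhang~\cite{GWXZ},
\begin{equation}\label{eq:old}
\Big(\frac43-o(1)\Big)\frac1N\le \C(K_N)\le\frac{1}{\sum_{i=2}^N 1/i!}\cdot\frac1N ,
\end{equation}
where the constant on the right tends to $1/(e-2)\approx1.3922$. The constant $4/3$ is also the best previous one for balanced complete bipartite graphs, where it is attained by a scheme of Shanbhag and Krishnan~\cite{SK}. It is a real barrier for simple constructions: on $K_N$, linear schemes with one-symbol files and one-symbol answers cannot exceed it asymptotically (Remark~\ref{rem:scalar}).

In this work we show that the truth lies strictly between the two constants in~\eqref{eq:old}. The sequence $N\C(K_N)$ is non-increasing (Lemma~\ref{lem:monotone}). Its limit $\gamma$ is the largest constant such that $\C(G)\ge\gamma/N$ for all $N$ and all graphs $G$ on $N$ vertices. We prove that
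\[
1.3559<\frac{80}{59}\le\gamma\le\gamma_0<1.3765,
\]
where $\gamma_0$ is the positive root of
\begin{equation}\label{eq:gamma0}
(33-12e)z^2+(18e-48)z=2 .
\end{equation}
The exact value of $\gamma$ remains open.

For the lower bound, we confine the answer of each server to an intersection of random hyperplanes. This reduces the construction of a scheme to a counting problem, which we solve for complete graphs and for triangle-free graphs. For the upper bound, we add a new inequality to those that give~\eqref{eq:old}. Its proof evaluates a server's answer function on many independent copies of the database. Table~\ref{tab:summary} lists the results.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|}
\hline
Graph on $N$ vertices & Previous bound on $N\C$ & New bound on $N\C$ & Reference\\ \hline\hline
Any graph & $\ge 4/3-o(1)$ & $\ge 80/59$ & Theorem~\ref{thm:lower}\\ \hline
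Triangle-free graph & $\ge 4/3-o(1)$ & $\ge\sqrt2$ & Theorem~\ref{thm:trianglefree}\\ \hline
Complete graph $K_N$ & $\le 1/(e-2)+o(1)$ & $\le\gamma_0+O(1/N)$ & Theorem~\ref{thm:upper}\\ \hline
\end{tabular}
\caption{Main results. The previous bounds are from~\cite{GWXZ}.}
\label{tab:summary}
\end{table}

Section~\ref{sec:model} describes the model, and Section~\ref{sec:upper} proves the upper bound. Section~\ref{sec:designs} develops the hyperplane construction, and Section~\ref{sec:schemes} applies it. Open questions are collected in Section~\ref{sec:conclusion}.

\section{Problem statement and notations}\label{sec:model}

We use the model of~\cite{SGT}. Write $[n]=\{1,\ldots,n\}$. For a sequence $U_1,\ldots,U_n$, the symbols $U_{<k}$, $U_{\le k}$, $U_{>k}$ and $U_{\ge k}$ denote the corresponding subsequences. Logarithms are binary.

Let $G$ be a simple graph on $[N]$ with $K\ge1$ edges, and let $\Gamma(i)$ be the set of neighbors of $i$. Each edge $\{i,j\}$ carries a file $W_{i,j}=W_{j,i}$, stored on servers $i$ and $j$. The files are independent and uniform in $\F_2^L$.

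The user wants the file $W_\theta$, where $\theta$ is a uniformly random edge. From $\theta$ and a private discrete random variable $\R$, the user computes queries $Q_1,\ldots,Q_N$. The pair $(\theta,\R)$ is independent of the files. Server $i$ returns an answer $A_i$ that is determined by $Q_i$ and the files it stores. A scheme must meet two requirements.

\medskip
\textbf{Reliability:} $H(W_\theta\mid A_1,\ldots,A_N,\theta,\R)=0$.

\medskip
\textbf{Privacy:} For each $i$, the distribution of $Q_i$ is the same for all values of $\theta$.

\medskip
The \emph{rate} of the scheme is $L/\sum_{i}H(A_i)$. The \emph{capacity} $\C(G)$ is the supremum of the rates over all schemes and all $L$.

The next lemma justifies the definition $\gamma=\lim_{N\to\infty}N\C(K_N)$. Its second assertion is from~\cite{SGT}, and its proof is given in Appendix~\ref{app:monotone}.

\begin{lemma}\label{lem:monotone}
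The sequence $N\C(K_N)$, $N\ge2$, is non-increasing. Every graph $G$ on $N$ vertices satisfies $\C(G)\ge\C(K_N)$.
\end{lemma}

\section{Upper bounds for the PIR capacity}\label{sec:upper}

Throughout this section $G=K_N$ with $N\ge4$, and we put
\[
n=N-1,\qquad \tau_N=\sum_{i=4}^N\frac1{i!}.
\]
Note that $\tau_N<e-8/3<1/12$.

\begin{theorem}\label{thm:upper}
For every integer $s\ge1$,
\begin{equation}\label{eq:upper}
\C(K_N)\le\frac1N\cdot\frac{\binom n2+(1-12\tau_N)\,s(s+1)}{9\tau_N\binom n2+(1-12\tau_N)\,sn}.
\end{equation}
In particular, $N\C(K_N)\le\gamma_0+O(1/N)$, where $\gamma_0=1.37647\ldots$ is the positive root of~\eqref{eq:gamma0}.
\end{theorem}

Fix a scheme. For a server $i$ and a set $J\subseteq[N]\setminus\{i\}$, let
\[
h_i(J)=H\big(A_i\mid Q_i,\ (W_{i,j})_{j\notin J\cup\{i\}}\big).
\]
For $0\le k\le n$, let $f_k$ be the average of $h_i(J)/L$ over all $i$ and all $J$ of size $k$. Then $f_0=0$. Since $\sum_iH(A_i)\ge\sum_iH(A_i\mid Q_i)=NLf_n$, the rate is at most $1/(Nf_n)$, and our task is to bound $f_n$ from below.

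We will argue with $\theta$ and $\R$ fixed, and average afterwards. The following restatement of the two requirements makes this possible.

\begin{observation}\label{obs:fixed}
Once $\theta$ and $\R$ are fixed, each answer is a deterministic function of the files on its server, and the answers determine $W_\theta$. If a quantity depends only on the function used by a single server, then its average over $\R$ is the same for every $\theta$.
\end{observation}

\subsection{Bounding the capacity via cliques}

The first lemma is a chain-rule argument of the kind used in~\cite{SGT,GWXZ}. On its own it gives the upper bound of~\cite{GWXZ} stated in~\eqref{eq:old}.

\begin{lemma}\label{lem:clique}
For $1\le k\le n$,
\[
(k+1)f_k\ge1+f_{k-1}+\sum_{j=1}^{k-1}f_j .
\]
\end{lemma}

\begin{proof}
Take distinct servers $i_0,\ldots,i_k$, let $\theta=\{i_0,i_1\}$, and fix $\R$. Let $C$ consist of all files with an endpoint outside $\{i_0,\ldots,i_k\}$. The answers of the other servers are functions of $C$, so $W_\theta$ is a function of $C$ and $A_{i_0},\ldots,A_{i_k}$. Let $D_t$ consist of the files stored on $i_0,\ldots,i_{t-1}$. Then
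\begin{align*}
\sum_{t=0}^kH(A_{i_t}\mid C)&\ge H(A_{i_0},\ldots,A_{i_k}\mid C)\\
&=L+H(A_{i_0},\ldots,A_{i_k}\mid C,W_\theta)\\
&\ge L+\sum_{t=0}^kH(A_{i_t}\mid C,W_\theta,D_t),
\end{align*}
where the last step uses the chain rule and the fact that $D_t$ determines $A_{i_0},\ldots,A_{i_{t-1}}$. Each term on the left leaves $k$ files of the server unconditioned. In the last sum this number is $k-1$ for $t=0$, and $k-t$ for $t\ge1$. Averaging over $\R$ and over $(i_0,\ldots,i_k)$, with Observation~\ref{obs:fixed}, gives the claim.
\end{proof}

We will use these inequalities in a form that keeps $f_2$ as a parameter.

\begin{lemma}\label{lem:solve}
We have $f_n\ge9\tau_N+(1-12\tau_N)f_2$.
\end{lemma}

\begin{proof}
Put $g_1=1/2$ and $g_2=f_2$, and define $g_k$ for $k\ge3$ by $(k+1)g_k=1+g_{k-1}+\sum_{j=1}^{k-1}g_j$. By Lemma~\ref{lem:clique} and induction, $f_k\ge g_k$ for $1\le k\le n$. Direct calculation gives $g_3-g_2=(9-12f_2)/4!$. For $k\ge4$, subtracting consecutive defining equations gives
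\[
(k+1)(g_k-g_{k-1})=g_{k-1}-g_{k-2}.
\]
Hence $g_k-g_{k-1}=(9-12f_2)/(k+1)!$ for all $k\ge3$, and $g_n=f_2+(9-12f_2)\tau_N$.
\end{proof}

Lemma~\ref{lem:clique} for $k=1,2$ gives $f_2\ge2/3$, and with this value Lemma~\ref{lem:solve} reproduces the upper bound in~\eqref{eq:old}. We now improve the estimate of $f_2$.

\subsection{Bounding the capacity via copies of the database}

The main result of this subsection says that $f_2f_n\ge1/2-o(1)$ when $s$ is chosen suitably.

\begin{theorem}\label{thm:new}
For every integer $s\ge1$,
\[
\binom n2f_2+s(s+1)f_n\ge sn .
\]
\end{theorem}

The proof attaches a family of noisy channels to the function computed by a server. Introducing conditionally independent copies to obtain new entropy inequalities is an idea of Zhang and Yeung~\cite{ZY}. Here the copying is iterated $s$ times.

Let $a(w_1,\ldots,w_n)$ be a function of $n$ files, and let $\omega^1,\ldots,\omega^s$ be $n$-tuples of file values, called \emph{references}. For $k\in[n]$ and $0\le t\le s$ we define a channel $P_k^t$ whose input is one file. The channel $P_k^0$ has constant output. For $t\ge1$, the channel $P_k^t$ acts on an input $w_k$ as follows.
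\begin{itemize}
\item[(a)] It draws fresh independent uniform files $w_1,\ldots,w_{k-1}$.
\item[(b)] For each $l\le k$ it passes $w_l$ through $P_l^{t-1}$, using independent randomness, and obtains an output $T_l$.
\item[(c)] It outputs $a(w_1,\ldots,w_k,\omega^t_{k+1},\ldots,\omega^t_n)$ together with $T_1,\ldots,T_k$.
\end{itemize}
The channel $P_k^t$ depends only on $a$ and $\omega^1,\ldots,\omega^t$. Let $c_k^t(a)$ be the mutual information between a uniform input to $P_k^t$ and its output, averaged over independent uniform references.

Theorem~\ref{thm:new} follows from two lemmas. The first says that these channels carry little information in total. The second says that they must carry a lot when the desired file can be decoded.

\begin{lemma}\label{lem:one}
Let $U_1,\ldots,U_n$ be independent uniform files and let $A=a(U_1,\ldots,U_n)$. Then $\sum_{k=1}^nc_k^t(a)\le tH(A)$ for $0\le t\le s$.
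\end{lemma}

\begin{proof}
The case $t=0$ is trivial. Let $t\ge1$, fix $\omega^1,\ldots,\omega^{t-1}$, and let $T_l$ be the output of $P_l^{t-1}$ on $U_l$, with independent randomness for different $l$. Conditioned on $U_{>k}=\omega^t_{>k}$, the variables $U_k$ and $(A,T_{\le k})$ are distributed as the input and output of $P_k^t$. The mutual information of $P_k^t$, averaged over $\omega^t$, is therefore
\begin{align}
I(U_k;A,T_{\le k}\mid U_{>k})&=I(U_k;T_k)+I(U_k;A\mid T_{\le k},U_{>k})\label{eq:one1}\\
&=I(U_k;T_k)+I(U_k;A\mid T_{\le n},U_{>k}),\label{eq:one2}
\end{align}
where \eqref{eq:one1} holds because the pairs $(U_l,T_l)$ are independent, and \eqref{eq:one2} holds because, given $U_{>k}$, the outputs $T_{>k}$ are independent of $(U_k,A,T_{\le k})$. By the chain rule, the last terms in~\eqref{eq:one2} add up over $k$ to $I(U_{\le n};A\mid T_{\le n})\le H(A)$. Averaging over the fixed references gives $\sum_kc_k^t(a)\le\sum_kc_k^{t-1}(a)+H(A)$, and induction completes the proof.
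\end{proof}

\begin{lemma}\label{lem:two}
Fix $k\in[n]$. Let $U_1,\ldots,U_n,V_1,\ldots,V_n$ be uniform files that are independent except that $U_k=V_k=W$. Put $X_l=(U_l,V_l)$ and
\[
A=\big(a(U_1,\ldots,U_n),\ a'(V_1,\ldots,V_n)\big),
\]
where $a,a'$ are arbitrary functions. For $l<k$ let $B_l$ be a function of $X_l$. If $W$ is a function of $(A,B_{<k},X_{>k})$, then
\[
\sum_{t=1}^s\big(L-c_k^t(a)-c_k^t(a')\big)\le\sum_{l<k}H(B_l).
\]
\end{lemma}

\begin{proof}
Choose the references $\omega^t$ for $a$ and $\eta^t$ for $a'$ so that the pairs $(\omega^t,\eta^t)$, $t\in[s]$, are independent copies of $(U_{\le n},V_{\le n})$. Each of the two sequences of references is then independent and uniform, as required in the definition of $c_k^t$. Let $\Pi_l^t$ be the channel with input $X_l$ that passes $U_l$ through the channel $P_l^t$ of $a$ and, with independent randomness, passes $V_l$ through the channel $P_l^t$ of $a'$. Define
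\[
\alpha^t=\E\,H\big(W\mid\text{output of }\Pi_k^t\big),\qquad
\beta_l^t=\E\,H\big(B_l\mid\text{output of }\Pi_l^t\big)\quad(l<k),
\]
where $\E$ averages over the references. The two halves of the output of $\Pi_k^t$ are independent given $W$. Their joint mutual information with $W$ is thus at most the sum of the individual ones, so
\begin{equation}\label{eq:alpha}
\alpha^t\ge L-c_k^t(a)-c_k^t(a').
\end{equation}

Let $t\ge1$ and fix the references of index less than $t$. Let $T_l$ be the output of $\Pi_l^{t-1}$ on $X_l$, with independent randomness for different $l$. The pairs $(X_l,T_l)$, $l\in[n]$, are independent. Now take $l\le k$. The files $U_{<l},V_{<l}$ are mutually independent, since they do not include $W$. Hence, conditioned on $U_{>l}=\omega^t_{>l}$ and $V_{>l}=\eta^t_{>l}$, the variables $X_l$ and $(A,T_{\le l})$ are distributed as the input and output of $\Pi_l^t$. It follows that $\alpha^t$, $\beta_l^t$ and $\beta_l^{t-1}$ are the averages, over the fixed references, of
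\[
H(W\mid A,T_{\le k},X_{>k}),\qquad H(B_l\mid A,T_{\le l},X_{>l}),\qquad H(B_l\mid T_l),
\]
respectively. These quantities satisfy
\begin{align}
\sum_{l<k}H(B_l\mid T_l)&=H(B_{<k}\mid T_{\le k},X_{>k})\label{eq:two1}\\
&\ge H(B_{<k}\mid A,T_{\le k},X_{>k})\nonumber\\
&=H(W,B_{<k}\mid A,T_{\le k},X_{>k})\label{eq:two2}\\
&=H(W\mid A,T_{\le k},X_{>k})+H(B_{<k}\mid A,T_{\le k},X_{\ge k})\nonumber\\
&\ge H(W\mid A,T_{\le k},X_{>k})+\sum_{l<k}H(B_l\mid A,T_{\le k},X_{>l})\label{eq:two3}\\
&=H(W\mid A,T_{\le k},X_{>k})+\sum_{l<k}H(B_l\mid A,T_{\le l},X_{>l}),\label{eq:two4}
\end{align}
where \eqref{eq:two1} follows from independence; \eqref{eq:two2} follows from the hypothesis on $W$; \eqref{eq:two3} follows from the chain rule, since $X_{>l}$ determines $B_{l+1},\ldots,B_{k-1}$; and \eqref{eq:two4} holds because, given $X_{>l}$, the outputs $T_{l+1},\ldots,T_k$ are independent of $(B_l,A,T_{\le l})$. Averaging gives
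\[
\alpha^t\le\sum_{l<k}\big(\beta_l^{t-1}-\beta_l^t\big).
\]
Sum over $t\in[s]$. Since $\beta_l^0=H(B_l)$ and $\beta_l^s\ge0$, the claim follows from~\eqref{eq:alpha}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:new}]
Pick a uniformly random server, a uniformly random ordering of its $n$ files, and a query from that server's query distribution. These determine a function $a$ of $n$ files. Let $\bar c_k^{\,t}$ be the expectation of $c_k^t(a)/L$. By Lemma~\ref{lem:one},
\begin{equation}\label{eq:cbar}
\sum_{k=1}^n\bar c_k^{\,t}\le tf_n .
\end{equation}

Fix $k\in[n]$, and let $(u,v,i_1,\ldots,i_{n-1})$ be a uniformly random ordering of the servers. Take $\theta=\{u,v\}$. List the files of $u$ and of $v$ according to their other endpoints, in the orders
\[
(i_1,\ldots,i_{k-1},v,i_k,\ldots,i_{n-1})\quad\text{and}\quad(i_1,\ldots,i_{k-1},u,i_k,\ldots,i_{n-1}).
\]
Call these files $U_1,\ldots,U_n$ and $V_1,\ldots,V_n$, so that $U_k=V_k=W_\theta$. Fix $\R$ and the values of all files stored on neither $u$ nor $v$. Let $a,a'$ be the functions computed by $u$ and $v$, and let $B_l=A_{i_l}$ for $l<k$. Then $B_l$ is a function of $(U_l,V_l)$, and the answers of $i_k,\ldots,i_{n-1}$ are functions of $(U_{>k},V_{>k})$. By reliability, Lemma~\ref{lem:two} applies.

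Average its conclusion over the fixed files, over $\R$, and over the ordering of the servers. Each of $u$ and $v$ is a uniformly random server with a uniformly random ordering of its files. By Observation~\ref{obs:fixed}, both $c_k^t(a)$ and $c_k^t(a')$ average to $L\bar c_k^{\,t}$, and $H(B_l)$ averages to $Lf_2$. Thus
\[
\sum_{t=1}^s\big(1-2\bar c_k^{\,t}\big)\le(k-1)f_2 .
\]
Summing over $k\in[n]$ and using~\eqref{eq:cbar} gives $sn-s(s+1)f_n\le\binom n2f_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Since $1-12\tau_N>0$, Lemma~\ref{lem:solve} and Theorem~\ref{thm:new} give
\[
\binom n2f_n\ge9\tau_N\binom n2+(1-12\tau_N)\big(sn-s(s+1)f_n\big).
\]
Solving for $f_n$ proves~\eqref{eq:upper}, because the rate is at most $1/(Nf_n)$. Now take $s=\lceil\gamma_0n/2\rceil$. As $\tau_N=e-8/3-O(1/N!)$, the second factor in~\eqref{eq:upper} equals
\[
\frac{1+(33-12e)\gamma_0^2/2}{(9e-24)+(33-12e)\gamma_0}+O(1/N).
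\]
By~\eqref{eq:gamma0}, the fraction is $\gamma_0$.
\end{proof}

For $N=12$ and $s=7$, Theorem~\ref{thm:upper} gives $N\C(K_N)<1.3912<1/(e-2)$. By Lemma~\ref{lem:monotone}, it therefore improves the upper bound in~\eqref{eq:old} for every $N\ge12$.

\begin{remark}\label{rem:scalar}
Suppose that each file is one symbol of a finite field, and that each server returns at most one linear combination of its files. Let $\delta$ be the fraction of nonzero coefficients in the query of a random server. Then $f_1=\E\delta$ and $f_n=\Pr(\delta>0)$. Given $\delta$, two distinct random coefficients are both nonzero with probability at least $\delta^2-\delta/n$, so $f_2\le\E[2\delta-\delta^2+\delta/n]$. Lemma~\ref{lem:clique} with $k=2$ now gives
\[
1\le3f_2-2f_1\le\E\Big[4\delta-3\delta^2+\frac{3\delta}{n}\Big]\le\Big(\frac43+\frac3n\Big)f_n .
\]
Such a scheme has rate at most $(4/3+3/n)/N$. The schemes below use files made of many symbols.
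\end{remark}

\section{Retrieval schemes from random hyperplanes}\label{sec:designs}

In this section $G$ is any graph on $[N]$. As in the schemes of~\cite{RTY,GWXZ,SK}, the two copies of each undesired file will cancel when the answers are added. The download is reduced by placing each answer in a proper subspace. Each hyperplane used to cut out these subspaces comes with a pattern, which records the servers and the files that it constrains.

An \emph{arc} is an ordered pair $(i,j)$ such that $\{i,j\}$ is an edge of $G$.

\begin{definition}\label{def:pattern}
A \emph{pattern} for $\theta=\{u,v\}$ is a pair $(X,Y)$, where $X\subseteq[N]$ and $Y$ is a set of arcs, such that:
\begin{itemize}
\item[(P1)] if $i\in X$, then $(i,j)\in Y$ for all $j\in\Gamma(i)$;
\item[(P2)] for every edge $\{i,j\}\ne\theta$, the set $Y$ contains both or neither of $(i,j)$ and $(j,i)$;
\item[(P3)] $Y$ contains at most one of $(u,v)$ and $(v,u)$.
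\end{itemize}
The \emph{view} of server $i$ is the symbol $*$ if $i\in X$, and is the set $\{j:(i,j)\in Y\}$ otherwise.
\end{definition}

\begin{definition}\label{def:design}
Let $x,y$ be positive rationals. An \emph{$(x,y)$-design} for $G$ assigns, for each edge $\theta$, nonnegative rational weights to the patterns for $\theta$, so that:
\begin{itemize}
\item[(D1)] for every server $i$, the patterns in which $i$ has view $*$ have total weight $x$;
\item[(D2)] for every server $i$ and every nonempty $J\subseteq\Gamma(i)$, the total weight $m_i(J)$ of the patterns in which $i$ has view $J$ does not depend on $\theta$;
\item[(D3)] the patterns in which $Y$ contains an arc of $\theta$ have total weight at most $y$.
\end{itemize}
\end{definition}

There is no condition on empty views. By (P1) and (P3), no pattern has both $u$ and $v$ in $X$, so every design satisfies $2x\le y$.

\begin{theorem}\label{thm:design}
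If $G$ has an $(x,y)$-design, then
\[
\C(G)\ge\frac{y}{y-x}\cdot\frac1N .
\]
\end{theorem}

\begin{proof}
After scaling, we may assume that $x$, $y$ and all weights are integers. Let $\F$ be the field with $2^m$ elements, let $L=my$, and regard each file as a column vector in $\F^y$. Fix in advance a basis for every subspace of $\F^y$. Put $\varepsilon=1/(2^m-1)$. We will use the fact that at most $y$ independent uniform vectors in a $y$-dimensional space over $\F$ are linearly dependent with probability at most $\sum_{i\ge1}2^{-mi}=\varepsilon$.

We first give a scheme that fails with small probability, and then remove the failures. Let $\theta=\{u,v\}$.
\begin{itemize}
\item[(a)] The user lists the patterns for $\theta$ as $(X_1,Y_1),(X_2,Y_2),\ldots$, repeating each as many times as its weight. For each index $h$ the user draws an independent uniform linear form $\phi_h:\F^y\to\F$. For each server $i$ and each arc $(i,j)$, let
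\[
Z_i=\bigcap_{h:\ i\in X_h}\ker\phi_h,\qquad E_{i,j}=\bigcap_{h:\ (i,j)\in Y_h}\ker\phi_h .
\]
By (P1), $E_{i,j}\subseteq Z_i$. By (P2), $E_{i,j}=E_{j,i}$ whenever $\{i,j\}\ne\theta$.
\item[(b)] For each arc $(i,j)$ the user draws a $y\times y$ matrix $M_{i,j}$ whose columns are independent and uniform in $E_{i,j}$. The draws are independent, except that $M_{i,j}=M_{j,i}$ whenever $\{i,j\}\ne\theta$. Server $i$ receives
\[
Q_i'=\big(Z_i,\ (M_{i,j})_{j\in\Gamma(i)}\big).
\]
\item[(c)] Server $i$ computes the vector $z_i=\sum_{j\in\Gamma(i)}M_{i,j}W_{i,j}$, which lies in $Z_i$. It returns the $\dim Z_i$ coordinates of $z_i$ in the fixed basis of $Z_i$.
\end{itemize}

\textbf{Privacy:} The space $Z_i$ is the common kernel of the $x$ forms whose patterns give $i$ the view $*$. The space $E_{i,j}$ is the common kernel of these forms and of the $m_i(J)$ forms with view $J$, for every $J\ni j$. All forms are independent and uniform. By (D1) and (D2), the joint distribution of $Z_i$ and $(E_{i,j})_{j\in\Gamma(i)}$ is therefore the same for every $\theta$. Given the forms, the matrices sent to server $i$ are independent, and $M_{i,j}$ has uniform columns in $E_{i,j}$. Hence the distribution of $Q_i'$ does not depend on $\theta$.

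\medskip
\textbf{Reliability:} Since $\F$ has characteristic $2$,
\[
\sum_{i=1}^Nz_i=(M_{u,v}+M_{v,u})W_\theta .
\]
By (P3) and (D3), the spaces $E_{u,v}$ and $E_{v,u}$ are defined by two disjoint lists of forms, with at most $y$ forms altogether. With probability at least $1-\varepsilon$ these forms are linearly independent. In that case the annihilators of the two spaces intersect trivially, so $E_{u,v}+E_{v,u}=\F^y$. The matrix $M_{u,v}+M_{v,u}$ is then uniform, and it is invertible with probability at least $1-\varepsilon$. Thus the event $\mathcal B$ that $M_{u,v}+M_{v,u}$ is singular has probability at most $2\varepsilon$, for every $\theta$. Outside $\mathcal B$ the user recovers $W_\theta$.

The user knows whether $\mathcal B$ has occurred before sending the queries. To reach zero error, we append a bit $b_i$ to each $Q_i'$. A server that receives $b_i=1$ returns all its files. For each possible value $q$ of $Q_i'$, let
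\[
\rho_i(q)=\max_{\theta'}\Pr(\mathcal B\mid Q_i'=q,\ \theta=\theta').
\]
If $\mathcal B$ occurs, the user sets $b_i=1$ for all $i$. Otherwise the user sets $b_i=1$ with probability $(\rho_i(q)-\rho)/(1-\rho)$, where $q$ is the value of $Q'_i$ and $\rho=\Pr(\mathcal B\mid Q_i'=q,\theta)$. Then $\Pr(b_i=1\mid Q_i'=q,\theta)=\rho_i(q)$ for every $\theta$. So the query $Q_i=(Q_i',b_i)$ is still private, and the user now always recovers $W_\theta$. Bounding the maximum by a sum, and using that the distribution of $Q_i'$ does not depend on $\theta$, we also get
\[
\Pr(b_i=1)\le\sum_{\theta'}\Pr(\mathcal B\mid\theta=\theta')\le2K\varepsilon .
\]

\textbf{Rate:} We have $\dim Z_i=y-x$ with probability at least $1-\varepsilon$. An answer therefore consists of $y-x$ symbols except with probability at most $(2K+1)\varepsilon$, and it never has more than $Ny$ symbols. Consequently
\[
H(A_i)\le\log(Ny+1)+m\big(y-x+(2K+1)Ny\varepsilon\big).
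\]
Letting $m\to\infty$ gives $\C(G)\ge y/(N(y-x))$.
\end{proof}

The same queries can be applied to any number of blocks of a longer file, so their size can be made negligible compared with the file size.

To describe designs, fix $\theta=\{u,v\}$. For a set $X$ of servers and a set $Y_0$ of arcs, write $\langle X;Y_0\rangle$ for the pair $(X,Y)$ in which $Y$ is the smallest set containing $Y_0$ and satisfying (P1) and (P2). We write $\langle X\rangle$ when $Y_0=\emptyset$. The \emph{mirror} of a pattern is obtained by exchanging the roles of $u$ and $v$ in its description.

\begin{example}\label{ex:simple}
Give weight $1$ to $\langle\{j\}\rangle$ for every $j\in[N]$, and to $\langle\emptyset;\{(u,v)\}\rangle$ and its mirror. Every server $i$ has the view $*$ once, and the view $\{j\}$ once for each $j\in\Gamma(i)$. There are no other nonempty views, and four patterns contain an arc of $\theta$. This is a $(1,4)$-design, so $\C(G)\ge4/(3N)$ for every graph. In the resulting scheme each answer lies, with high probability, in a random hyperplane of $\F^4$.
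\end{example}

\section{Retrieval schemes for complete and triangle-free graphs}\label{sec:schemes}

To improve on Example~\ref{ex:simple} we need designs with $x>y/4$. We obtain them from patterns that involve many servers at once.

A \emph{$p$-random subset} of a finite set contains each element independently with probability $p$. To give weight $w$ to a random pattern means to give each outcome $w$ times its probability. Weights given to the same pattern are added, and weights of random views are understood in the same way. For $\theta=\{u,v\}$ we let $I=[N]\setminus\{u,v\}$, and $S$ denotes a $p$-random subset of $I$.

\begin{theorem}\label{thm:lower}
Every graph $G$ on $N$ vertices satisfies
\[
\C(G)\ge\frac{80}{59N}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:monotone} and Theorem~\ref{thm:design}, it suffices to construct a $(21,80)$-design for $K_N$. Let $p=2/7$. For a set $J$ of servers, let $\operatorname{arcs}(J)$ be the set of all arcs with both ends in $J$. Let $\Lambda$ consist of both arcs of each edge in a $p$-random subset of the edges inside $I$. We use the following patterns.
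\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|c|}
\hline
Type & Patterns & Weight of each\\ \hline\hline
1 & $\langle S;\{(u,v)\}\rangle$ and its mirror & $14$\\ \hline
2 & $\langle S\cup\{u\}\rangle$ and its mirror & $14$\\ \hline
3 & $\langle\{u\};\operatorname{arcs}(S\cup\{v\})\rangle$ and its mirror & $7$\\ \hline
4 & $\langle\emptyset;\Lambda\rangle$ & $5$\\ \hline
5 & $\langle\{j\}\rangle$, for each $j\in I$ & $5$\\ \hline
6 & $\langle\emptyset;\{(u,v)\}\rangle$ and its mirror & $5$\\ \hline
\end{tabular}
\end{center}
Types 1, 2, 3 and 6 contain exactly one arc of $\theta$, and types 4 and 5 contain none. So (P3) holds, and (D3) holds with
\[
y=2(14+14+7+5)=80 .
\]

It remains to compute the views. For $i\in I$ put $S'=S\setminus\{i\}$. This is a $p$-random subset of $I\setminus\{i\}$, independent of the event $i\in S$. In types 1 and 2, server $i$ has the view $*$ when $i\in S$. Otherwise its view is $S'$, together with $u$ or $v$ in type 2. In the first pattern of type 3, its view is $S'\cup\{u,v\}$ when $i\in S$, and $\{u\}$ otherwise. In type 4, its view has the distribution of $S'$. Server $u$ has the view $*$ in the first patterns of types 2 and 3, and the view $S$ in the mirrors of types 1, 2 and 3. The table below lists all views with their weights, omitting views that are always empty. The views of $v$ are symmetric to those of $u$.
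\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|l|l|}
\hline
Type & Views of $i\in I$ & Views of $u$\\ \hline\hline
1 & $*:8$;\quad $S':20$ & $S\cup\{v\}:14$;\quad $S:14$\\ \hline
2 & $*:8$;\quad $S'\cup\{u\}:10$;\quad $S'\cup\{v\}:10$ & $*:14$;\quad $S:14$\\ \hline
3 & $S'\cup\{u,v\}:4$;\quad $\{u\}:5$;\quad $\{v\}:5$ & $*:7$;\quad $S:7$\\ \hline
4 & $S':5$ & \\ \hline
5 & $*:5$;\quad $\{j\}:5$ for each $j\in I\setminus\{i\}$ & $\{j\}:5$ for each $j\in I$\\ \hline
6 & & $\{v\}:5$\\ \hline
\end{tabular}
\end{center}
In both columns the view $*$ has total weight $21$, which proves (D1).

For a server $i\in I$, the random views $S'$, $S'\cup\{u\}$, $S'\cup\{v\}$ and $S'\cup\{u,v\}$ have total weights
\[
25=49(1-p)^2,\qquad 10=49p(1-p),\qquad 10=49p(1-p),\qquad 4=49p^2 .
\]
For server $u$, the random views $S$ and $S\cup\{v\}$ have total weights $35=49(1-p)$ and $14=49p$. In both cases these views combine into a $p$-random subset of the other $N-1$ servers, with weight $49$. The remaining entries give weight $5$ to every one-element subset of the other servers. Hence, for every $i\in[N]$ and every nonempty $J\subseteq[N]\setminus\{i\}$,
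\[
m_i(J)=49\,p^{|J|}(1-p)^{N-1-|J|}+\begin{cases}5&\text{if }|J|=1,\\0&\text{otherwise.}\end{cases}
\]
This does not depend on $\theta$, which proves (D2).
\end{proof}

Theorem~\ref{thm:lower} holds for every $N$, but the improvement is for large $N$. The rates computed in~\cite{GWXZ} for $N\le10$ are higher.

The difficulty in the above design is that a server $i\in I$ must sometimes have both $u$ and $v$ in its view, although $u$ and $v$ are never both in $X$. Type 3 supplies these views. In a triangle-free graph they are not needed, and a simpler design gives a better rate.

\begin{theorem}\label{thm:trianglefree}
Every triangle-free graph $G$ on $N$ vertices satisfies
\[
\C(G)\ge\frac{\sqrt2}{N}.
\]
\end{theorem}

\begin{proof}
Let $p$ be rational with $0<p<1-1/\sqrt2$. Give weight $p$ to $\langle S\cup\{u\}\rangle$ and to its mirror, weight $p(1-p)$ to $\langle S;\{(u,v)\}\rangle$ and to its mirror, and weight $2(1-p)^2-1>0$ to $\langle S\rangle$. The weights add up to $1$, so we may treat them as probabilities.

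A server $i\in I$ is adjacent to at most one of $u$ and $v$. Each of $u$ and $v$ lies in $X$ with probability $p$, independently of $S$. So $i$ has the view $*$ with probability $p$, and otherwise its view is a $p$-random subset of $\Gamma(i)$.

Server $u$ has the view $*$ with probability $p$. It has the view $(S\cap\Gamma(u))\cup\{v\}$ with probability $p(1-p)$, and the view $S\cap\Gamma(u)$ with the remaining probability $(1-p)^2$. Given that it is not $*$, its view is again a $p$-random subset of its neighbors. The same holds for $v$.

Thus (D1) and (D2) hold with $x=p$, and (D3) holds with $y=2p+2p(1-p)$. Theorem~\ref{thm:design} gives
\[
N\C(G)\ge\frac{4-2p}{3-2p},
\]
and the right side tends to $\sqrt2$ as $p\to1-1/\sqrt2$.
\end{proof}

Since $\sqrt2>\gamma_0$, for large $N$ every triangle-free graph has strictly larger capacity than $K_N$.

\section{Concluding remarks and open questions}\label{sec:conclusion}

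We have shown that the constant $\gamma=\lim N\C(K_N)$ is neither $4/3$ nor $1/(e-2)$, and have located it within a factor of $1.016$. We have not determined it, and we do not claim that either $80/59$ or $\gamma_0$ is its value. The following questions remain.
\begin{enumerate}
\item[1)] What is $\gamma$? In Theorem~\ref{thm:design} the hyperplanes are chosen independently. Do prescribed dependencies among them, or nonlinear answers, lead to substantially better rates?
\item[2)] What is the corresponding constant for $K_{N/2,N/2}$? By Theorem~\ref{thm:trianglefree} and the upper bound of~\cite{GWXZ}, it lies between $\sqrt2$ and $1/(\sqrt e-1)\approx1.5415$.
\item[3)] Clearing the denominators in the design of Theorem~\ref{thm:lower} makes the files very long. Can a constant larger than $4/3$ be achieved with a number of symbols per file that does not grow with $N$?
\end{enumerate}

\appendix
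\section{Proof of Lemma~\ref{lem:monotone}}\label{app:monotone}

Take a scheme for a graph $G_0$, and let $G_1$ be a spanning subgraph of $G_0$ with at least one edge. Assign fixed public values to the files $C$ that are missing from $G_1$, and run the scheme only for edges $\theta$ of $G_1$. Privacy is unaffected. Reliability holds for all values of the files, and in particular for the fixed ones. Since $H(A_i\mid C)\le H(A_i)$, for any set $J$ of servers there is a choice of the fixed values for which $\sum_{i\in J}H(A_i)$ does not increase. Taking $G_0=K_N$, $G_1=G$ and $J=[N]$ gives $\C(G)\ge\C(K_N)$.

Now let $G_0=K_{N+1}$, and label the servers so that $H(A_{N+1})$ is the largest. Delete the edges at server $N+1$ and take $J=[N]$. The user can compute $A_{N+1}$ alone, because all files of that server are fixed. We obtain a scheme for $K_N$ whose download is at most $N/(N+1)$ times the original one. Hence $N\C(K_N)\ge(N+1)\C(K_{N+1})$. \qed

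\end{document}
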